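# Learning Policies from Low-Rank Rewards using Anchored Estimation of Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a contextual bandit with $m$ equally likely contexts and $n$ arms whose matrix of mean rewards has rank $r$. Nothing is assumed about its singular values or singular vectors. For $m\le n$ we determine, up to logarithmic factors, the number of rounds needed to learn an $\varepsilon$-optimal policy. It is
$$\varepsilon^{-2}\min\{mn,\ rn+r^{5/3}m^{2/3}n^{1/3}\}.$$
For a square matrix with $r\le n^{3/5}$ this is of order $r^{5/3}n/\varepsilon^2$, although there are only $O(rn)$ parameters. The rate is attained in polynomial time by a multi-step procedure based on sample splitting, and the lower bound covers all adaptive procedures. It follows that the regret rate $\sqrt{r(m+n)T}$ suggested by counting parameters is not attainable.

**Key words:** low-rank bandits, best policy identification, weak factors, sample splitting, minimax lower bounds

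## 1. Introduction

Consider a platform that meets $m$ users and offers $n$ items. In round $t$ it sees a uniformly drawn context $i_t\in[m]$, chooses an arm $j_t\in[n]$, and receives
$$y_t=M_{i_tj_t}+\xi_t, \tag{1.1}$$
where $M$ is unknown and $\xi_t$ is noise. After $N$ rounds it commits to a policy $\hat\jmath:[m]\to[n]$ and suffers
$$\mathrm{Loss}(\hat\jmath)=\frac1m\sum_{i=1}^m\Big(\max_jM_{ij}-M_{i\hat\jmath(i)}\Big).$$
Our aim is to find the least number of rounds $N^*(\varepsilon)$ with which a worst-case expected loss of $\varepsilon$ can be guaranteed.

The only structure we impose is that $M$ has rank at most $r$ and entries in $[-1,1]$. Counting parameters suggests $N^*\approx r(m+n)/\varepsilon^2$. We show that this is wrong. For $m\le n$, up to logarithmic factors,
$$N^*(\varepsilon)\asymp\frac{\Phi}{\varepsilon^2},\qquad \Phi:=\min\{mn,\ rn+r^{5/3}m^{2/3}n^{1/3}\}. \tag{1.2}$$

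The obstacle is weak factors. A group of $r$ factors, each with singular value $\varepsilon\sqrt{mn}/r$, can together move an entry by $\varepsilon$. Yet with $\Phi/\varepsilon^2$ rounds, in the square case, no user is seen often enough for her loadings on these factors to be estimated consistently.

We overcome this with an idea of Chernozhukov, Hansen, Liao and Zhu (2018). Working with panel data, a fixed rank and strong factors, they estimate loadings from a subsample of columns, obtain factors by regression, and then estimate the loadings again. They observe that the first-step error changes the factors only through a common rotation, which cancels from the fitted product. We use this cancellation when the preliminary loadings are mostly noise. The three successive estimation steps account for the denominator of the exponent $5/3$, and our lower bound shows that their cost is unavoidable.

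The problem was posed by Lee et al. (2023). They established the rate $r(m+n)/\varepsilon^2$ for *lumpable* matrices, which have only $r$ distinct rows, and asked what holds for rank $r$. Their bound for that case is $\tilde O((m+n)/\varepsilon^{r+2})$. Jedra et al. (2024) obtained order $(m+n)/\varepsilon^2$, up to logarithms, when $m\asymp n$ and the rank, incoherence and condition number are bounded. Their general bounds depend on the last two quantities. To our knowledge, no earlier lower bound exceeds the parameter count. Cumulative regret is studied in both papers, by Jain and Pal (2022), and for lumpable matrices by Lu and Zhang (2026).

Several of our tools are borrowed. Anchor columns appear in Krishnamurthy and Singh (2014) and Shah et al. (2020). Our choice of anchors combines a determinant potential (Abbasi-Yadkori et al., 2011), the effect of random sampling on leverage scores (Cohen et al., 2015), and boosting by majority (Freund, 1995). The lower bound uses Gaussian interpolation and Stein's lemma, together with a form of Gaussian cloning (Brennan et al., 2018). That weak information about two vectors multiplies when one tests their correlation is familiar from Hadar et al. (2019).

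Section 2 motivates and states the procedure. Section 3 gives the upper and lower bounds, and Section 4 applies them to regret. The proofs are collected in the appendices.

## 2. The Model

We work with (1.1) and take $1\le r\le m\le n$ and $n\ge2$. The bound $r$ is known. We write $M_j$ for the $j$th column of $M$, a prime for transposition, and $\|\cdot\|$ for the Euclidean or operator norm. The letter $C$ denotes absolute constants. The procedure takes a target accuracy $\delta\in(0,1)$, and its tuning parameters are listed in Section 2.4.

### 2.1 Prediction from Anchor Arms

Let $J$ be a list of $q$ arms, called anchors, and let $M_J$ hold the corresponding columns. Put $X=M_J/\sqrt q$, with rows $x_i'$. We say that arm $j$ is *covered* by $J$ if
$$M_j'(\eta^2I+M_JM_J')^{-1}M_j\le1,\qquad \eta=\delta/n. \tag{2.1}$$
Enlarging $J$ preserves coverage, and every anchor is covered. For a covered arm, let $z=(\eta^2I+M_JM_J')^{-1}M_j$, $\beta_j=\sqrt q\,M_J'z$ and $e_j=\eta^2z$. Then
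$$M_j=X\beta_j+e_j,\qquad \|\beta_j\|^2\le q,\qquad \|e_j\|\le\eta. \tag{2.2}$$
Thus $x_i$ acts as a loading and $\beta_j$ as a factor. The rest of this subsection is motivation only.

**The effect of error in the preliminary loadings.** Let $X_0$ be a noisy measurement of $X$. Ignoring $e_j$,
$$\tfrac1mX_0'M_j=\big(\tfrac1mX_0'X\big)\beta_j ,$$
however poor $X_0$ is. The left side can be estimated without bias by playing arm $j$. The error in $X_0$ affects only a $q\times q$ matrix shared by all arms, and all users contribute to estimating that matrix.

**Sample splitting.** We use separate measurements of $X$ for the preliminary loadings, the shared matrix and the final loadings. The noise terms are then independent, so their products are centered.

**The exponent.** Directions in which $X'X/m$ is below $\lambda=\delta^2/q^2$ may be shrunk away. With $\kappa q^2/\delta^2$ rounds per user, the signal-to-noise ratio of a loading at this level is $\kappa\le1$. The preliminary and final loadings each inflate the variance by $1/\kappa$, so each arm needs $q/(\kappa\delta)^2$ rounds. Balancing $m\kappa q^2$ against $nq/\kappa^2$ gives (1.2), provided $q\approx r$.

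### 2.2 Finding the Anchors

Without incoherence, a random list can miss a few important arms. We find them by searching for entries that earlier predictions got wrong. Each prediction comes with a user-specific width that is valid for covered arms, so an error beyond this width points to an uncovered arm.

### 2.3 Formal Algorithms

**Algorithm 2.1.** Given a list $J$ of $q$ arms, compute predictions and widths.

*Step 1. Measure the loadings.* For each user and anchor, form four averages, each of $\lceil\kappa q/\delta^2\rceil$ fresh rewards. Divide by $\sqrt q$ to obtain independent estimates $X_0,\dots,X_3$ of $X$, with rows $x_{0i}',\dots,x_{3i}'$.

*Step 2. Estimate the shared matrix.* Set $G=X_0'X_1/m+\lambda I$.

*Step 3. Estimate the factors.* Play each arm $j$ for $N_1=\lceil q/(\kappa\delta)^2\rceil$ fresh rounds, whoever arrives. Let $\hat g_j$ be the average of $y_tx_{0i_t}$ over these rounds.

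*Step 4. Multiply.* Compute $x_{2i}'G^{-1}\hat g_j$ and $x_{2i}'G^{-1}x_{3i}$. Use zero if $G$ is singular.

*Step 5. Take medians.* Repeat Steps 1–4 independently $\lceil C_1L\rceil$ times. Let $\hat M_{ij}$ and $\hat\ell_i$ be the medians of the two quantities in Step 4. Truncate $\hat M_{ij}$ to $[-1,1]$ and set $w_i=C_1\delta\,(1+\max\{\hat\ell_i,0\}/q)^{1/2}$.

For each scale $\theta$, let $Y^\theta_{ij}$ be an average of $\lceil C_1L/\theta^2\rceil$ separate rewards at $(i,j)$. It is collected only when first needed. A predictor $(\hat M,w)$ *errs at $(i,j)$ on scale $\theta$* if $|\hat M_{ij}-Y^\theta_{ij}|>w_i+\theta$.

**Algorithm 2.2.** Learn a policy.

*Step 1. Small problems.* If $m<C_0q/\kappa^2$, average $\lceil C_1L/\delta^2\rceil$ rewards at every entry and return the greedy policy. Otherwise start with $J$ empty and perform Steps 2–3 for $s=1,\dots,S$.

*Step 2. Add anchors.* For each scale $\theta$, draw $\lceil2Qmn/b_\theta\rceil$ entries independently and uniformly, and evaluate $Y^\theta$ on them. Define the *level* of an entry as the number of earlier predictors that err there on scale $\theta$. For each level that receives at least $Q$ draws, append to $J$ the arms of the first $Q$ of them.

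*Step 3. Predict.* Run Algorithm 2.1 on a copy of $J$ padded arbitrarily to length $q$. Call the result $(\hat M^s,w^s)$.

*Step 4. Aggregate.* Let $\bar M$ be the entrywise median of $\hat M^1,\dots,\hat M^S$. Return $\hat\jmath(i)\in\arg\max_j\bar M_{ij}$.

**Remark 2.1.** Requested rewards are collected as the users arrive. A batch of at most $k\ge L$ requests per user is completed within $Cmk$ rounds with high probability. If a batch overruns its budget, the algorithm stops with an arbitrary policy.

### 2.4 Choosing the Tuning Parameters

Let $C_0$ and $C_1$ be sufficiently large absolute constants. We set
$$L=\lceil\log_2(4n/\delta)\rceil,\qquad Q=\lceil C_1rL\rceil,\qquad S=10L+1,\qquad q=QS^2L,$$
$$\kappa=\min\{1,(n/(mq))^{1/3}\},\qquad \lambda=\delta^2/q^2,\qquad b_\theta=m\delta/(\theta L^2).$$
The scales are the numbers $\theta\in\{\delta,2\delta,4\delta,\dots\}$ with $\theta\le2$. There are at most $L$ of them, so $J$ never has more than $q$ elements. Since $m\le n$, we have $\kappa\ge q^{-1/3}$.

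## 3. Main Results

### 3.1 The Upper Bound

**Assumption 3.1.** (i) $M\in[-1,1]^{m\times n}$ has rank at most $r$. (ii) The contexts are i.i.d. uniform. (iii) The rewards at each entry $(i,j)$ are i.i.d. with mean $M_{ij}$ and $1$-sub-Gaussian noise, independently of the other entries and of the contexts.

"With high probability" means with probability at least $1-2^{-10L}$, given the past. We first describe what the split-sample predictor achieves.

**Proposition 3.1.** *Suppose Assumption 3.1 holds and $m\ge C_0q/\kappa^2$. For any list $J$ of $q$ arms, Algorithm 2.1 uses at most $CLnq/(\kappa\delta)^2$ rounds. With high probability,*
$$|\hat M_{ij}-M_{ij}|\le w_i\ \text{ for all } i \text{ and all covered } j,\qquad \frac1m\sum_iw_i^2\le C\delta^2 .$$

**Theorem 3.1.** *Under Assumption 3.1, Algorithm 2.2 runs in time polynomial in $n$ and $1/\delta$, uses at most $CL^9\Phi/\delta^2$ rounds, and has expected loss at most $C\sqrt L\,\delta$. Hence, for $\varepsilon\le1/24$,*
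$$N^*(\varepsilon)\le C\,\Phi\,\varepsilon^{-2}\log^{10}(n/\varepsilon).$$

A slightly weaker bound needs neither $m\le n$ nor uniform contexts.

**Corollary 3.1.** *For any $m,n$ and any unknown context distribution $p$, a polynomial-time algorithm attains expected $p$-weighted loss $\varepsilon$ in $\tilde O(r^{5/3}(m+n)/\varepsilon^2)$ rounds.*

### 3.2 The Lower Bound

**Theorem 3.2.** *For $\varepsilon\le1/24$, even with standard Gaussian noise and unlimited computation,*
$$N^*(\varepsilon)\ge\frac{\Phi}{C\,\varepsilon^{2}\log^{5}(n/\varepsilon)} .$$

In the hard instance, a user's weak loadings coincide with the factors of one hidden arm. A second low-rank component, too small to change the best arm, prevents the learner from gaining anything by concentrating on a few entries. The proof then shows that the useful evidence about a hidden pair is essentially a sum of products of three observations.

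**Remark 3.1.** Theorems 3.1 and 3.2 establish (1.2) for all $r\le m\le n$. We do not determine the dependence on $r$ when $m$ is much larger than $n$, and we have not optimized the logarithms.

## 4. Application to Regret Minimization

The regret over $T$ rounds is $\mathrm{Reg}_T=\mathsf E\sum_{t\le T}(\max_jM_{i_tj}-M_{i_tj_t})$.

**Corollary 4.1.** *For $T\ge\Phi$, every algorithm has*
$$\mathrm{Reg}_T\ge\frac{\sqrt{\Phi T}}{C\log^{5/2}(2T)}$$
*on some model satisfying Assumption 3.1. For $m=n$ and $r\le n^{3/5}$ the numerator is of order $r^{5/6}\sqrt{nT}$.*

Lee et al. (2023) and Jedra et al. (2024) ask about regret bounds of the form $\tilde O(\sqrt{\mathrm{poly}(r)(m+n)T})$. Corollary 4.1 shows that the power of $r$ under the root must be at least $5/3$. We do not claim a matching upper bound for regret.

## Appendix A. Proof of Proposition 3.1

One repetition uses $C(m\kappa q^2+nq/\kappa^2)/\delta^2$ rounds. Since $\kappa^3\le n/(mq)$, the second term dominates, which gives the stated cost.

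Write $X_k=X+\Xi_k$. The entries of $\Xi_k$ are independent, centered and $\sigma$-sub-Gaussian, with $\sigma^2=\lambda/\kappa$. Let
$$A=X'X/m+\lambda I,\qquad \ell_i=x_i'A^{-1}x_i .$$
Then $\frac1m\sum_i\ell_i\le q$.

**Step 1: the shared matrix.** For a fixed $m\times k$ matrix $B$ and unit vectors $a,b$, the variable $a'B'\Xi_0b$ is $\sigma\|B\|$-sub-Gaussian. A union bound over $1/4$-nets gives
$$\|B'\Xi_0\|\le C\sigma\|B\|\sqrt{k+q}$$
with probability at least $0.99$. The same holds for $\Xi_1$.

Apply this to $\Xi_0$ with $B=I$ and with $B=XA^{-1/2}$, whose norm is at most $\sqrt m$. Then apply it to $\Xi_1$ with $B=X_0A^{-1/2}$. Since $\sqrt{q/m}/\kappa\le C_0^{-1/2}$, with probability at least $0.97$,
$$\|X_0A^{-1/2}\|\le C\sqrt{m/\kappa},\qquad \frac{\|A^{-1/2}X'\Xi_0\|}m\le\frac{\sqrt\lambda}8,\qquad \frac{\|A^{-1/2}X_0'\Xi_1\|}m\le\frac{\sqrt\lambda}8. \tag{A.1}$$
Now $G-A=(\Xi_0'X+X_0'\Xi_1)/m$ and $A\succeq\lambda I$. Hence
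$$G=A^{1/2}(I+E)A^{1/2},\qquad \|E\|\le1/4. \tag{A.2}$$
In Steps 2 and 3 we condition on $X_0,X_1$ satisfying (A.1).

**Step 2: the prediction.** Fix $i$ and a covered arm $j$. By (2.2),
$$g_j:=\mathsf E\hat g_j=X_0'M_j/m=G\beta_j-b,\qquad b=\lambda\beta_j+X_0'\Xi_1\beta_j/m-X_0'e_j/m .$$
By (A.1) and (2.2), $\|A^{-1/2}b\|\le C\sqrt{\lambda q}$. With $\zeta=x_{2i}-x_i$, the error is
$$x_{2i}'G^{-1}\hat g_j-M_{ij}=x_{2i}'G^{-1}(\hat g_j-g_j)+\zeta'\beta_j-x_i'G^{-1}b-\zeta'G^{-1}b-(e_j)_i .$$

For fixed $a$ we have $\mathsf{Var}(a'\hat g_j)\le2\|X_0a\|^2/(mN_1)$, because $\mathsf Ey_t^2\le2$ at every entry. By independence, (A.1) and (A.2), the first term has second moment at most
$$\frac{C\,\mathsf E\,x_{2i}'A^{-1}x_{2i}}{\kappa N_1}\le\frac{C(\ell_i+q/\kappa)}{\kappa N_1}\le C\delta^2(1+\ell_i/q).$$
The second and fourth terms have second moments at most $C\sigma^2q=C\delta^2/(\kappa q)\le C\delta^2$. The square of the third is at most $C\ell_i\lambda q=C\delta^2\ell_i/q$. The last is at most $\delta$ in absolute value. By Markov's inequality, the error is at most $C\delta(1+\ell_i/q)^{1/2}$ with conditional probability at least $0.9$.

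**Step 3: the width.** By (A.2), the mean of $x_{2i}'G^{-1}x_{3i}$ lies in $[2\ell_i/3,4\ell_i/3]$. Its variance is at most
$$\sigma^2\|G^{-1}x_i\|^2+\sigma^2\|(G')^{-1}x_i\|^2+\sigma^4\|G^{-1}\|_F^2\le C(\ell_i/\kappa+q/\kappa^2)\le C(\ell_iq+q^2).$$
So it lies in $[\ell_i/2-Cq,\ 3\ell_i/2+Cq]$ with conditional probability at least $0.9$.

**Step 4: medians.** Each of the two bounds holds with unconditional probability above $0.85$, and $\ell_i$ is the same in all repetitions. By Hoeffding's inequality and a union bound, the medians satisfy both bounds for all $i$ and all covered $j$, with high probability. Truncation cannot increase the error. Taking $C_1$ large and using $\frac1m\sum_i\ell_i\le q$ proves the proposition. ∎

## Appendix B. Proof of Theorem 3.1

**Step 1: the number of rounds.** We have
$$nq/\kappa^2=\max\{nq,\ q^{5/3}m^{2/3}n^{1/3}\},\qquad q\le CrL^4 .$$
In the small case $mn<C_0nq/\kappa^2$. The algorithm then uses $CLmn/\delta^2\le CL^9\Phi/\delta^2$ rounds, and its loss is at most $2\delta$ with high probability.

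Otherwise $nq/\kappa^2\le mn$. The $S$ predictors cost $CL^2nq/(\kappa\delta)^2\le CL^9\Phi/\delta^2$ rounds. One search on scale $\theta$ draws at most $CQn\theta L^2/\delta$ entries. With high probability no user receives more than twice the average number of them, so the search costs $CQnL^3/(\delta\theta)$ rounds. All searches together cost $CrnL^5/\delta^2$, and $rn\le\Phi$. Every step takes polynomial time.

**Step 2: errors do not accumulate.** We use at most $Cn^2L^3$ high-probability events, so all of them hold with probability at least $1-C\delta$. We work on their intersection. In particular $|Y^\theta_{ij}-M_{ij}|\le\theta$ for all $i,j,\theta$. By Proposition 3.1, a predictor never errs at a covered arm.

Fix $\theta$ and $s$, and consider the set of entries of a given level before iteration $s$. Suppose it has at least $b_\theta$ elements. It then receives at least $Q$ draws, by the Chernoff bound. The first $Q$ of them are i.i.d. uniform on the set. By Lemma E.1, predictor $s$ errs on at most one eighth of the set.

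Let $T_k(s)$ count the entries at which at least $k$ of the first $s$ predictors err on scale $\theta$. For $k\ge1$ we have shown that
$$T_k(s)\le T_k(s-1)+\tfrac18\big(T_{k-1}(s-1)-T_k(s-1)\big)+b_\theta .$$
By induction,
$$T_k(s)\le mn\,\mathsf P\{\mathrm{Bin}(s,1/8)\ge k\}+sb_\theta .$$
Hence the number of entries at which most of the $S$ predictors err is at most $mn\,e^{-9S/32}+Sb_\theta\le(S+1)b_\theta$.

**Step 3: the loss.** Let
$$\bar w_i=\max_sw_i^s,\qquad D_i=\max_j\big(|\bar M_{ij}-M_{ij}|-\bar w_i\big)_+\le2 .$$
If most predictors do not err at $(i,j)$ on scale $\theta$, then $|\bar M_{ij}-M_{ij}|\le\bar w_i+2\theta$. So at most $(S+1)b_\theta$ users have $D_i>2\theta$. Since $D_i\le2\delta+\sum_\theta2\theta\,1\{D_i>2\theta\}$,
$$\frac1m\sum_iD_i\le2\delta+\frac{2(S+1)}m\sum_\theta\theta b_\theta\le C\delta .$$
Also,
$$\frac1m\sum_i\bar w_i\le\Big(\sum_s\frac1m\sum_i(w_i^s)^2\Big)^{1/2}\le C\sqrt L\,\delta .$$
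The greedy policy has loss at most $\frac2m\sum_i(\bar w_i+D_i)\le C\sqrt L\,\delta$. The failure event adds $C\delta$ to the expectation. Taking $\delta=\varepsilon/(C\sqrt{\log(n/\varepsilon)})$ gives the last claim. ∎

## Appendix C. Proof of Theorem 3.2

Notation in this appendix and in Lemmas E.2–E.3 is local. We put $L=\lceil\log_2(4n/\varepsilon)\rceil$, and the noise is $\mathcal N(0,1)$.

### C.1 The parametric term

The following standard argument gives $N^*\ge rn/(C\varepsilon^2)$. Split the users into $r$ groups of size at most $2m/r$. In each group, independently, give one uniformly chosen arm mean $5\varepsilon$ and all other arms mean zero.

Fix a user, and compare with the model in which her group has all means zero. By Pinsker's and Jensen's inequalities, her best arm is output with probability at most
$$\frac1n+\Big(\frac{25\varepsilon^2\cdot2N/r}{4n}\Big)^{1/2}.$$
This is at most $3/4$ when $N\le rn/(200\varepsilon^2)$. The expected loss then exceeds $\varepsilon$.

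This settles the case $r=1$. For $r\ge2$, let $d=\lfloor r/2\rfloor$ and
$$\kappa=\frac1{C_3L^5}\min\Big\{1,\ \frac n{d^2},\ \Big(\frac n{md}\Big)^{1/3}\Big\}, \tag{C.1}$$
where $C_3$ is large. Then $\Phi\le C(rn+L^5m\kappa d^2)$. Indeed, if the minimum equals $1$, then $n\ge md$ and $\Phi\le Crn$. The other two cases are immediate.

It therefore suffices to prove $N^*\ge m\kappa d^2/(C\varepsilon^2)$. We may assume $\kappa d\ge1$, since otherwise $m\kappa d^2\le rn$. In particular, $n\ge d\ge C_3L^5$.

### C.2 The instance

Let $C_2$ be a large constant, fixed before $C_3$. Put
$$\Delta=12\varepsilon,\qquad s=\frac\Delta d,\qquad k_0=\Big\lfloor\frac d{C_2L}\Big\rfloor,\qquad h_0=\Big\lfloor\frac{\kappa}{36s^2k_0}\Big\rfloor,\qquad \alpha^2=\frac1{h_0d}.$$
Since $\kappa d\ge1$, we have $h_0\ge C_2L/(72\Delta^2)$.

Fix $z_1,\dots,z_n\in\mathbb R^d$ such that every matrix formed from at most $k_0$ of them has its singular values in $[\sqrt d/2,2\sqrt d]$. Such vectors exist. A standard Gaussian $k\times d$ matrix has singular values within $\sqrt k+x$ of $\sqrt d$ with probability at least $1-2e^{-x^2/2}$ (Vershynin, 2010, Corollary 5.35). Take $x=\sqrt d/4$ and a union bound over subsets.

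Let $m_0=\lfloor m/2\rfloor$. Draw a uniform injection $\pi:[m_0]\to[n]$ and independent $\mathcal N(0,I_d)$ vectors $v_1,\dots,v_n$ and $f_1,\dots,f_{m_0}$. Set $u_k=v_{\pi(k)}$ and
$$M_{ka}=\mu_{ka}+\alpha f_k'z_a,\qquad \mu_{ka}=s\,u_k'v_a\qquad(k\le m_0).$$
The remaining rows are zero. The rank is at most $2d\le r$.

With probability at least $0.99$, the following hold simultaneously:

- $s\|v_a\|^2\in[3\Delta/4,5\Delta/4]$ for all $a$;
- $s|v_a'v_b|\le\Delta/8$ for all $a\ne b$;
- $\alpha|f_k'z_a|\le C\sqrt{L/h_0}\le\Delta/8$ for all $k,a$.

On this event Assumption 3.1 holds, and arm $\pi(k)$ beats every other arm for user $k$ by at least $3\Delta/8$.

Suppose $N\le mk_0h_0/2$, a quantity which is at least $m\kappa d^2/(C\varepsilon^2)$. With probability at least $0.99$, no user arrives more than $k_0h_0$ times. We stop the learner otherwise.

By Lemma E.2, the stopped learner can be simulated by one that queries $\mu$ directly with $\mathcal N(0,1)$ noise. Its query counts $n_{ka}$ satisfy
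$$n_{ka}\le h:=36h_0,\qquad \sum_an_{ka}\le H:=k_0h,\qquad s^2H\le\kappa,\qquad dh\le CLH. \tag{C.2}$$
We show below that any such learner has
$$\mathsf P\{\hat\jmath(i)=\pi(i)\}\le0.2\qquad\text{for each } i\le m_0. \tag{C.3}$$
Granting this, the expected loss restricted to valid instances is at least $\frac13\cdot\frac{3\Delta}8\cdot0.78>\varepsilon$. The theorem follows.

### C.3 Reduction to one pair

Fix $i$ and condition on $(\pi(k))_{k\ne i}$. Then $\pi(i)$ is uniform on a set $\mathcal F$ of at least $n/2$ arms.

For $j\in\mathcal F$ and $\rho\in[0,1]$, let $\mathsf P_{j,\rho}$ be the law under which $u_i=\rho v_j+\sqrt{1-\rho^2}\,g$, with $g$ an independent standard Gaussian vector. The law $\mathsf P_0=\mathsf P_{j,0}$ does not depend on $j$, while $\mathsf P_{j,1}$ is the true law given $\pi(i)=j$.

Write $N_a=\sum_kn_{ka}$ and define
$$Z_j=s^2d^2n_{ij}+s^4d^2\sum_{k\ne i}n_{i\pi(k)}n_{kj}+s^6dH\sum_{k\ne i}n_{kj}\big(H+N_{\pi(k)}\big).$$
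By (C.2), we always have
$$\sum_jZ_j\le d^2\kappa+d^2\kappa^2+2md\kappa^3 .$$
Put $\zeta=80(d^2\kappa+md\kappa^3)/n$. At most $n/40$ arms have $Z_j>\zeta$, and (C.1) gives $\zeta\le160/(C_3L^5)$.

Let $\mathcal E_j$ be the event that $Z_j\le\zeta$ at the end and $\hat\jmath(i)\ne j$. The average of $\mathsf P_0(\mathcal E_j)$ over $j\in\mathcal F$ is at least $1-1/20-2/n\ge0.9$. So (C.3) follows once we prove
$$\Big|\frac{d}{d\rho}\mathsf P_{j,\rho}(\mathcal E_j)\Big|\le CL^{5/2}\sqrt\zeta\qquad(0<\rho<1), \tag{C.4}$$
because the right side is at most $0.1$ for large $C_3$.

### C.4 Proof of (C.4)

Fix $j$. Stop the learner just before any query that would make $Z_j>\zeta$. As $Z_j$ is nondecreasing, the stopped run determines $\mathcal E_j$. From now on all counts refer to the stopped run, so $Z_j\le\zeta$ surely.

For an entry $e$, let $S_e$ be the sum of the observations at $e$. The likelihood ratio against the zero matrix is
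$$\mathcal L_\mu=\exp\sum_e\big(\mu_eS_e-n_e\mu_e^2/2\big).$$
Let $F(\mu)$ be the probability of $\mathcal E_j$ when the mean matrix is $\mu$, and write $\partial_e=\partial/\partial\mu_e$. The counts are bounded, so $F$ is smooth with bounded derivatives, and
$$\partial_{e_1}\cdots\partial_{e_p}F=\mathsf E_\mu\big[1_{\mathcal E_j}\mathsf H_{e_1,\dots,e_p}\big],\qquad \mathsf H_{e_1,\dots,e_p}:=\frac{\partial_{e_1}\cdots\partial_{e_p}\mathcal L_\mu}{\mathcal L_\mu}. \tag{C.5}$$

The Gaussian interpolation formula and the chain rule give
$$\frac d{d\rho}\mathsf P_{j,\rho}(\mathcal E_j)=\mathsf E\sum_{c=1}^d\frac{\partial^2F}{\partial u_{ic}\,\partial v_{jc}}=\mathsf E\Big[sd\,\partial_{ij}F+s^2\sum_{k,a}(u_k'v_a)\,\partial_{ia}\partial_{kj}F\Big].$$

For $k\ne i$, the vector $u_k=v_{\pi(k)}$ is standard Gaussian and independent of $u_i$ and of all the other $v_a$. It enters $\mu$ through row $k$ and column $\pi(k)$. Stein's lemma therefore gives, for $\Gamma=\partial_{ia}\partial_{kj}F$,
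$$\mathsf E[(u_k'v_a)\Gamma]=\mathsf E\Big[d\,1\{a=\pi(k)\}\Gamma+s\sum_b(v_a'v_b)\,\partial_{kb}\Gamma+s\sum_l(v_a'u_l)\,\partial_{l\pi(k)}\Gamma\Big].$$
By (C.5), the derivative in (C.4) equals $\mathsf E[1_{\mathcal E_j}(\Psi_1+\dots+\Psi_5)]$, where
$$\Psi_1=sd\,\mathsf H_{ij},\qquad \Psi_2=s^2\sum_a(u_i'v_a)\,\mathsf H_{ia,ij},\qquad \Psi_3=s^2d\sum_{k\ne i}\mathsf H_{i\pi(k),kj},$$
$$\Psi_4=s^3\sum_{k\ne i}\sum_{a,b}(v_a'v_b)\,\mathsf H_{ia,kj,kb},\qquad \Psi_5=s^3\sum_{k\ne i}\sum_{a,l}(v_a'u_l)\,\mathsf H_{ia,kj,l\pi(k)} .$$

Let $\Lambda\ge1$ be the least number such that each squared inner product appearing here is at most $\Lambda d$ when its two vectors are independent, and at most $\Lambda d^2$ otherwise. Gaussian tail bounds and $d\ge L$ give $\mathsf E\Lambda\le CL$.

Each vector $x$ among the $v_b$ and $u_l$ is independent of $v_a$ for all but at most one $a$. So (C.2) gives
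$$\sum_an_{ia}(v_a'x)^2\le\Lambda(dH+d^2h)\le C\Lambda L\,dH .$$
The quantities $V(\cdot)$ of Lemma E.3 thus satisfy
$$V(\Psi_1)=s^2d^2n_{ij},\qquad V(\Psi_2)\le\Lambda\kappa\,s^2d^2n_{ij},\qquad V(\Psi_3)=s^4d^2\sum_{k\ne i}n_{i\pi(k)}n_{kj},$$
$$V(\Psi_4)+V(\Psi_5)\le C\Lambda L\,s^6dH\sum_{k\ne i}n_{kj}\big(H+N_{\pi(k)}\big).$$
Each is at most $C\Lambda LZ_j\le C\Lambda L\zeta$. Apply Lemma E.3 conditionally on the vectors and then use Jensen's inequality. This yields
$$\mathsf E|\Psi_l|\le CL^{3/2}(L\zeta\,\mathsf E\Lambda)^{1/2}\le CL^{5/2}\sqrt\zeta\qquad(l=1,\dots,5),$$
which proves (C.4). ∎

## Appendix D. Proofs of the Corollaries

**Corollary 3.1.** By duplicating arms we may assume $n\ge m$. Let $L=\lceil\log_2(4n/\varepsilon)\rceil$.

Algorithm 2.2 works in batches whose requests can be fixed in advance; in Step 3 of Algorithm 2.1, the users can be drawn uniformly beforehand. With high probability, each batch asks any one user for at most a fraction $C/m$ of its budget. So Theorem 3.1 holds, with larger constants, whenever all $p_i\in[1/(4m),4/m]$.

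For general $p$, use $CmL/\varepsilon$ rounds to obtain empirical frequencies with $|\hat p_i-p_i|\le\max\{p_i,\varepsilon/m\}/4$ for all $i$. Users with $\hat p_i<2\varepsilon/m$ have total mass at most $3\varepsilon$ and are ignored. Group the others by $\lfloor\log_2\hat p_i\rfloor$. This gives $O(L)$ classes, within which probabilities differ by a factor below $4$.

The mass $P$ of a class is known up to a factor of $2$. If $P\le C\varepsilon^2$, any policy has loss $C\varepsilon/\sqrt P$ within the class. Otherwise the class receives at least $PN/2$ of $N$ rounds with high probability. For $N=\tilde O(r^{5/3}n/\varepsilon^2)$ this again suffices for loss $C\varepsilon/\sqrt P$.

The total loss is at most $C\varepsilon(1+\sum\sqrt P)\le C\varepsilon\sqrt L$. Rescaling $\varepsilon$ finishes the proof. ∎

**Corollary 4.1.** Choose $t$ uniformly from $[T]$, and output the policy that the algorithm would follow in round $t$. Its expected loss is $\mathrm{Reg}_T/T$. Take $\varepsilon=\sqrt{\Phi/T}\big/\big(C\log^{5/2}(2T)\big)$ with $C$ large. Then $\varepsilon\le1/24$, and Theorem 3.2 gives $N^*(\varepsilon)>T$. Hence $\mathrm{Reg}_T>\varepsilon T$ on some instance. ∎

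## Appendix E. Technical Lemmas

**Lemma E.1.** *In the notation of Section 2, draw $Q$ arms i.i.d. from any distribution $\nu$. With high probability, the arms they fail to cover have $\nu$-measure at most $1/8$.*

*Proof.* Call a draw new if the earlier draws do not cover it, and let $a_1,\dots,a_g$ be the new draws. They are distinct, so $g\le n$. By (2.1), each of them more than doubles
$$\det\Big(I+\eta^{-2}\sum_lM_{a_l}M_{a_l}'\Big),$$
where the sum runs over the new draws so far. At most $r$ eigenvalues of this matrix differ from one, and each is at most $1+n^4/\delta^2\le2^{4L}$. Hence $g\le4rL$.

The uncovered measure never increases. If it ends above $1/8$, then every draw was new with conditional probability above $1/8$. This event has probability at most $\mathsf P\{\mathrm{Bin}(Q,1/8)\le4rL\}\le2^{-10L}$. ∎

**Lemma E.2.** *In the setting of Appendix C.2, consider a learner that observes each row at most $k_0h_0$ times. For every fixed $\mu$, with the $f_k$ integrated out, its observations can be simulated from queries to $\mu$ with $\mathcal N(0,1)$ noise. An entry observed $\nu$ times requires $36\min\{\nu,h_0\}$ queries.*

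*Proof.* The $f_k$ are independent, so we treat one row, with mean vector $\mu\in\mathbb R^n$ and counts $\nu_a$.

Given the past, the next observation is Gaussian. After subtracting a known term and rescaling, it has law $\mathcal N(\phi'\mu,1)$, where $\phi$ depends only on the arms played. Let $\mathcal I$ be the sum of $\phi\phi'$ over the observations so far. This is the information matrix of a Gaussian linear model with the random effect $f$, so
$$x'\mathcal Ix=\min_f\Big\{\sum_a\nu_a(x_a-\alpha f'z_a)^2+\|f\|^2\Big\}.$$

*Bounding the information.* The set $\mathcal T=\{a:\nu_a>h_0\}$ has at most $k_0$ elements. Choose the shortest $f$ with $\alpha f'z_a=x_a$ on $\mathcal T$. Then
$$\|f\|^2\le\frac{4\|x_{\mathcal T}\|^2}{\alpha^2d}=4h_0\|x_{\mathcal T}\|^2 .$$
Off $\mathcal T$, the weights $\nu_a/h_0$ lie in $[0,1]$ and sum to at most $k_0$. Therefore
$$\alpha^2\sum_{a\notin\mathcal T}\nu_a(f'z_a)^2\le4\alpha^2h_0d\,\|f\|^2=4\|f\|^2 .$$
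It follows that $x'\mathcal Ix\le2\sum_{a\notin\mathcal T}\nu_ax_a^2+36h_0\|x_{\mathcal T}\|^2$. At all times, then,
$$\mathcal I\preceq D:=36\,\mathsf{diag}\big(\min\{\nu_a,h_0\}\big).$$

*The simulation.* The simulator maintains a vector $b$ whose law, given everything shown to the learner, is $\mathcal N(B\mu,B)$ with $B=D-\mathcal I$. Initially $b=0$.

When arm $a$ is requested and $\nu_a<h_0$, it makes 36 queries at $a$ and adds their sum to $b_a$. Let $B$ now be the updated $D$ minus the old $\mathcal I$. The bound above gives $B\succeq\phi\phi'$. With a fresh $g\sim\mathcal N(0,1)$, the simulator sets
$$o=\phi'B^+b+(1-\phi'B^+\phi)^{1/2}g .$$
Then $o\sim\mathcal N(\phi'\mu,1)$, as required, and $\mathsf{Cov}(b,o)=\phi$. Hence $b-\phi o$ is independent of $o$ and has law $\mathcal N\big((B-\phi\phi')\mu,\ B-\phi\phi'\big)$. Replacing $b$ by $b-\phi o$ restores the invariant. ∎

**Lemma E.3.** *Let an adaptive learner make at most $e^{CL}$ queries, with $\mathcal N(0,1)$ noise, to a fixed matrix $\mu$ with at most $n^2$ entries. For $p\le3$ and fixed coefficients, define*
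$$\Psi=\sum c_{e_1\dots e_p}\mathsf H_{e_1,\dots,e_p},\qquad V(\Psi)=\sum c_{e_1\dots e_p}^2\,n_{e_1}\cdots n_{e_p},$$
*with $\mathsf H$ as in (C.5). Then $\mathsf E_\mu|\Psi|\le CL^{p/2}\big(\mathsf E_\mu V(\Psi)\big)^{1/2}$.*

*Proof.* Realize the noise of successive queries as unit increments of a Brownian motion $W$. Let $e(t)$ be the entry being queried at time $t$, and let $n_e(t)$ be the time spent on $e$. All processes are frozen when the learner stops. Define $V_t$ using the counts $\lceil n_e(t)\rceil$.

The ratio $\mathcal R_t(\vartheta)=\mathcal L_{\mu+\vartheta}/\mathcal L_\mu$ satisfies $d\mathcal R_t=\vartheta_{e(t)}\mathcal R_t\,dW_t$. Differentiating at $\vartheta=0$ gives
$$d\Psi_t=(D_{e(t)}\Psi)_t\,dW_t .$$
Here $D_e\Psi$ is a form of the same type and of degree $p-1$. Its coefficients are obtained by inserting $e$ in each of the $p$ positions of $c$ and adding. By the Cauchy–Schwarz inequality,
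$$\sum_e\lceil n_e(t)\rceil\,V_t(D_e\Psi)\le p^2V_t(\Psi). \tag{E.1}$$

We claim that for $x\ge1$, with probability at least $1-e^{CL-x}$,
$$\Psi_t^2\le(36x)^pV_t(\Psi)\quad\text{for all }t. \tag{E.2}$$
This is trivial for $p=0$. For $p\ge1$, apply the claim to the at most $n^2$ forms $D_e\Psi$. Since $V_t$ is nondecreasing, (E.1) bounds the quadratic variation by
$$\langle\Psi\rangle_t\le9(36x)^{p-1}V_t(\Psi).$$
If $V_t(\Psi)=0$, then $\Psi_t=0$. Otherwise $V_t(\Psi)\in[c^2,e^{CL}c^2]$ for one of the at most $n^{2p}$ coefficients $c$. So there is a fixed set of $e^{CL}$ numbers $v$, one of which satisfies $V_t(\Psi)\le v\le2V_t(\Psi)$.

For each such $v$, put $w=9(36x)^{p-1}v$. The exponential martingale inequality gives
$$\mathsf P\{\exists t:\ \Psi_t^2>2xw,\ \langle\Psi\rangle_t\le w\}\le2e^{-x}.$$
A union bound over $v$ proves (E.2).

Integrating this tail bound shows that $\mathsf E_\mu[\Psi^2/V(\Psi)]\le CL^p$, with $0/0=0$. The Cauchy–Schwarz inequality completes the proof. ∎
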